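\documentclass[12pt]{amsart}
\title[Diophantine sets over henselian local domains]{Diophantine sets over the fraction field\\ of a henselian local domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Chara}{\operatorname{Char}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Cc}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
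\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove a form of the Davis--Putnam--Robinson--Matiyasevich theorem for henselian local domains.
Modulo powers of a regular prime of height two, every computably enumerable union of algebraic sets is existentially definable.
In characteristic zero this fails modulo primes of height one.
It follows that every open subset of $\Zz_p[[t]]^m$, $\Qq[[t_1,t_2]]^m$, or $\Ff_q[[t_1,t_2]]^m$ is existentially definable in the fraction field.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $R$ is a henselian local domain which is not a field, $\mfrak$ is its maximal ideal, and $K$ is its fraction field.
A set is \textbf{diophantine} over a ring if it is defined by an existential formula in the language of rings, with parameters.
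Inequations are allowed.
When $R$ is regular, a subset of $R^m$ is diophantine over $R$ if and only if it is diophantine over $K$; see Lemma~\ref{lem:R-in-K}.

The main example is $R = L[[t_1,\ldots,t_n]]$, for $L$ a field and $n \ge 2$.
Its first-order theory is wild: by work of Delon~\cite{delon} it interprets second order arithmetic when $\Chara(L) = 0$.
The diophantine sets are constrained, however, because $K$ is a large field~\cite{pop}.
Fehm~\cite{fehm} and Anscombe~\cite{anscombe} found such constraints, and Johnson, Walsberg, and Ye~\cite{JWY} gave them a topological form by means of the \'etale open topology of~\cite{JTWY}.
The first part of Fact~\ref{fact:tame} is \cite[Corollary~1.4]{JWY}, which builds on~\cite{WY}.
The second is \cite[Theorem~1.2]{JWY} in the regular case, and is due to Dittmann, Walsberg, and Ye~\cite{DWY} in the quasi-excellent case.
Recall that the \textbf{$R$-adic topology} on $K$ has as a basis the sets $aR + b$ with $a \ne 0$.

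\begin{fact}
\label{fact:tame}
\hspace{.1cm}
\begin{enumerate}
\item If $K$ is perfect then every diophantine subset of $K^m$ is a finite union of $R$-adically open subsets of Zariski closed sets.
\item If $R$ is regular or quasi-excellent then the $R$-adic topology is the \'etale open topology.
\end{enumerate}
\end{fact}

Fact~\ref{fact:tame}.1 is a necessary condition, and leaves open which sets actually are diophantine.
Over $\Zz$ the answer is the theorem of Davis, Putnam, Robinson, and Matiyasevich: the diophantine sets are the computably enumerable sets~\cite{davis}.
Denef~\cite{denef-ZT} proved the same for $\Zz[T]$, and Demeyer~\cite{demeyer-finite} for $\Ff_q[T]$.
No such statement can hold literally over $K$.
For instance, in characteristic zero Fact~\ref{fact:tame}.1 shows that $\Zz$ is not diophantine.
Our main theorem says that it does hold up to an error which is supported in codimension two and is as small as we please.
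We write $\pfrak^{(N)} = R \cap \pfrak^N R_\pfrak$ for the symbolic powers of a prime ideal $\pfrak$.

\begin{theorem}
\label{thm:main}
Suppose that $\pfrak$ is a prime ideal of $R$ and that $R_\pfrak$ is regular of dimension two.
Fix $m$ and $r$.
For each $i \ge 1$ let $F_i$ be an $r$-tuple of polynomials in $\Zz[Z_1,\ldots,Z_m]$ and let $N_i$ be a positive integer.
Suppose that one of the following holds:
\begin{enumerate}
\item the sequence $(F_i,N_i)_{i \ge 1}$ is computable, or
\item $R$ is Noetherian and complete.
\end{enumerate}
Then there is $W \subseteq R^m$, diophantine over $R$, such that
\[
\bigcup_{i \ge 1} \{ b \in R^m : F_i(b) = 0 \} \ \subseteq \ W \ \subseteq \ \bigcup_{i \ge 1} \{ b \in R^m : F_i(b) \equiv 0 \bmod \pfrak^{(N_i)} \}.
\]
\end{theorem}

There is no restriction on the characteristic or the residue field, and the degrees of the $F_i$ may be unbounded.
In codimension one, by contrast, the tameness of Fact~\ref{fact:tame}.1 survives reduction.

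\begin{theorem}
\label{thm:height-one}
Suppose that $\qfrak \ne \mfrak$ is a prime ideal of $R$ and that $R_\qfrak$ is a discrete valuation ring whose residue field $k$ has characteristic zero.
If $W \subseteq K$ is diophantine over $K$ then the image of $W \cap R_\qfrak$ in $k$ is the union of a finite set and an $R/\qfrak$-adically open set.
\end{theorem}

For example, in $\Cc[[t_1,t_2,t_3]]$ the set $\Zz + (t_1,t_2)$ is diophantine and the set $\Zz + (t_1)$ is not.
Both are open in the \'etale open topology.

We give two applications.
The first shows that openness is a sufficient condition for being diophantine, once the $R$-adic topology is replaced with the $\mfrak$-adic topology.

\begin{corollary}
\label{cor:open}
Suppose that $R$ is Noetherian and complete, that $R/\mfrak$ is a finitely generated field, and that $R$ is either regular of dimension two or has dimension at least three.
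Give $R$ the $\mfrak$-adic topology.
\begin{enumerate}
\item Every open subset of $R^m$ is diophantine over $R$, and also over $K$ if $R$ is normal.
\item A subset of $R^m$ is definable in $R$ if and only if it is projective, in the sense of descriptive set theory.
\item If $R/\mfrak$ is infinite then a subset of $R^m$ is $\exists\forall$-definable in $R$ if and only if it is analytic.
\end{enumerate}
\end{corollary}

Thus every closed subset of $\Qq[[t_1,t_2]]^m$ is universally definable.
This applies to the field of constants, to the subring $\Qq[[t_1]]$, and to the graphs of the partial derivatives.
Nothing similar happens in dimension one: the set of $p$-adic integers whose valuation is a perfect square is open and is not definable at all.

The second application is an exact description of the diophantine sets modulo an ideal.
It concerns algebraic power series, which form a computable ring~\cite{AMR}.

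\begin{corollary}
\label{cor:algebraic}
Suppose that $n \ge 2$, that $R$ is the henselization of $\Qq[t_1,\ldots,t_n]_{(t_1,\ldots,t_n)}$, and that $\afrak$ is a proper ideal of $R$.
The following are equivalent:
\begin{enumerate}
\item $\afrak$ has height at least two.
\item For every $m$, a subset of $R^m$ which is closed under congruence modulo $\afrak$ is diophantine over $K$ if and only if it is computably enumerable.
\end{enumerate}
\end{corollary}

Inequations are essential to these results.
Over a complete Noetherian local ring, a set defined by a positive existential formula is closed~\cite{PP}, so the condition $z \ne 0$ cannot be so defined; see Moret-Bailly~\cite{MB} for much more.
Becker, Denef, Lipshitz, and van den Dries~\cite{BDLD} gave an effective strong approximation theorem, by which one can decide whether a system of equations over $\Zz[t_1,\ldots,t_n]$ has a solution in $\Cc[[t_1,\ldots,t_n]]$.

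We now describe the proof of Theorem~\ref{thm:main} and its debts.
Henselianity is used once, in Section~\ref{section:symbol}, where we exhibit a diophantine set that contains the ring $R[f]$ and is bounded at certain valuations.
Testing valuations with norm equations goes back to J.~Robinson~\cite{robinson-49} and Rumely~\cite{rumely}, and Kim and Roush~\cite{KR} used quadratic forms for this purpose over $p$-adic function fields.
In Section~\ref{section:arithmetic} we compare monomial valuations in order to recognize the powers of two regular parameters, and we carry out arithmetic on their exponents.
Divisibility of exponents is treated in the manner of Denef~\cite{denef-p}, squaring is recovered from least common multiples as in~\cite{robinson-49}, and exponentiation comes from a congruence modelled on that of~\cite{robinson-52}.
In Section~\ref{section:polynomials} we use a quotient of high powers of the two parameters as a substitute for a polynomial variable.
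There we borrow from Demeyer~\cite{demeyer-number} the idea of storing an arbitrary polynomial in the first coefficients of a divisor of $1 - T^n$.

\subsection{Conventions and background}
``Definable'' allows parameters.
A ``regular'' ring is Noetherian, but $R$ is not assumed to be Noetherian unless we say so.
Elements of $K$ are fractions with nonzero denominator, so an existential condition over $K$, or over a fixed finite extension of $K$, can be rewritten as an existential condition over $R$.

We use the following theorems; see \cite{davis} and \cite{demeyer-finite}, respectively.

\begin{fact}
\label{fact:DPRM}
\hspace{.1cm}
\begin{enumerate}
\item Every computably enumerable relation on the positive integers is a projection of the set of positive solutions of a polynomial equation over $\Zz$.
\item If $\lambda$ is prime then every computably enumerable relation on $\Ff_\lambda[T]$ is a projection of the set of solutions of a polynomial equation over $\Ff_\lambda[T]$.
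\end{enumerate}
\end{fact}

We also need standard facts on symbol algebras~\cite[Chapters 4 and 6]{GS}.
The second is a consequence of Faddeev's exact sequence.

\begin{fact}
\label{fact:symbols}
Let $\ell$ be prime and let $L$ be a field containing a primitive $\ell$th root of unity.
Write $(\alpha,\beta)$ for the symbol algebra of degree $\ell$.
\begin{enumerate}
\item For $\alpha,\beta \in L^\times$, the algebra $(\alpha,\beta)$ splits if and only if $\beta$ is a norm from $L[Z]/(Z^\ell - \alpha)$.
\item Let $\alpha,\beta \in L(T)^\times$.
If the tame symbol of $\alpha$ and $\beta$ at every closed point of $\Aa^1_L$ is an $\ell$th power, then the Brauer class of $(\alpha,\beta)$ comes from $L$.
\item The Brauer group of $L$ injects into that of $L((T))$.
\end{enumerate}
\end{fact}

The \'etale open topology allows us to pass from $R$ to $K$.

\begin{lemma}
\label{lem:R-in-K}
If $R$ is regular, or normal and quasi-excellent, then $R$ is diophantine over $K$.
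Hence a subset of $R^m$ is diophantine over $R$ if and only if it is diophantine over $K$.
\end{lemma}

\begin{proof}
The \'etale open topology on $K$ has a basis consisting of images of sets of $K$-points under \'etale morphisms, and these images are diophantine.
By Fact~\ref{fact:tame}.2 there are a diophantine $U \subseteq K$ and $b \ne 0$ with $bR \subseteq U \subseteq R$.
Choose an integer $e$ exceeding the valuation of $b$ at every height one prime.
If $a \in R$ then $ba^e \in U$.
If $a \in K \setminus R$ then, by normality, $a$ has negative valuation at some height one prime.
So does $ba^e$, and hence $ba^e \notin U$.
\end{proof}

\section{\texorpdfstring{A diophantine bound for $R[f]$}{A diophantine bound for R[f]}}
\label{section:symbol}
\textbf{Until the end of Section~\ref{section:proof-main} we fix a prime $\pfrak$ such that $R_\pfrak$ is regular of dimension two, and elements $x,y \in \pfrak$ which generate $\pfrak R_\pfrak$.}
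Our formulas will be evaluated in $R$, but we analyze them in the strict henselization $S$ of $R_\pfrak$.
This is a regular local ring with maximal ideal $\nfrak = (x,y)$ and separably closed residue field $\kappa$.
By faithful flatness $R \cap \nfrak^N = \pfrak^{(N)}$.
Let $\lambda$ be the characteristic of $\kappa$ if this is positive, and let $\lambda = 1$ otherwise.

Every nonzero $g \in S$ is a finite sum of distinct monomials $x^iy^j$ with unit coefficients.
For real $\rho > 0$ let $v_\rho(g)$ be the least value of $i + \rho j$ in such a sum.
This defines the usual monomial valuation $v_\rho$ on $\Frac(S)$, with value group $\Zz + \Zz\rho$.
For fixed $g$ it is a continuous nondecreasing function of $\rho$.
We write $\ord$ for $v_1$.
The \textbf{initial form} of $g$ is its class in $\nfrak^{\ord g}/\nfrak^{\ord g + 1}$, viewed as a homogeneous element of $\kappa[x,y]$.

Fix $\ell \in \{2,3\}$ invertible in $R$, and let $K' \subseteq \Frac(S)$ be obtained from $K$ by adjoining a primitive $\ell$th root of unity.
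For $f,g \in K$ let $C(f,g)$ be the statement that $f \ne 0,-1$ and that
\[
\left( 1 + xg^\ell, \ 1 + \frac{1}{f} \right) \quad \text{splits over } K'.
\]
The first entry is nonzero because $\ord x = 1$.
By Fact~\ref{fact:symbols}.1, $C(f,g)$ is an existential condition.

\begin{lemma}
\label{lem:complete}
If $f \in K \setminus \{0,-1\}$ and $g \in R[f]$ then $C(f,g)$ holds.
\end{lemma}

\begin{proof}
Write $g = G(f)$ with $G \in R[T]$, and let $\alpha = 1 + xG^\ell$ and $\beta = 1 + 1/T$.
We first show that $(\alpha,\beta)$ splits over $K'(T)$.
The tame symbol at a closed point of $\Aa^1$ is trivial unless $\alpha$ or $\beta$ has a zero or pole there.
At $T = 0$ and $T = -1$ the value of $\alpha$ lies in $1 + \mfrak$, so it is an $\ell$th power by Hensel's lemma.

Let $\theta$ be a root of $\alpha$.
The constant coefficient of $\alpha$ is a unit and its other coefficients lie in $\mfrak$.
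Hence $\sigma = 1/\theta$ is a root of a monic polynomial whose lower coefficients lie in $\mfrak$.
The domain $R[\sigma]$ is finite over $R$, so it is local and henselian, and $\sigma$ lies in its maximal ideal.
Therefore $\beta(\theta) = 1 + \sigma$ is a nonzero $\ell$th power in $K'(\theta)$.

By Fact~\ref{fact:symbols}.2 the class of $(\alpha,\beta)$ comes from $K'$.
As $\beta$ is an $\ell$th power in $K'((1/T))$, this class is trivial by Fact~\ref{fact:symbols}.3.
Finally, $\alpha/\alpha(f)$ and $\beta/\beta(f)$ are $\ell$th powers in $K'((T - f))$.
So $(\alpha(f),\beta(f))$ splits over $K'((T-f))$, and hence over $K'$.
\end{proof}

\begin{lemma}
\label{lem:sound}
Suppose that $X \in R$ has initial form $cx^n$, where $c \in \kappa^\times$ and $n \ge 1$.
If $C(y/X,g)$ holds then $v_n(g) \ge 0$.
\end{lemma}

\begin{proof}
We may suppose $g \ne 0$.
Let $\rho > n$ be irrational, $\Gamma = \Zz + \Zz\rho$, $\alpha = 1 + xg^\ell$, and $\beta = 1 + X/y$.
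We have $v_\rho(X) = n$, so $v_\rho(\beta) = n - \rho$.
Suppose that $v_\rho(xg^\ell) < 0$.
Then $v_\rho(\alpha) \in 1 + \ell\Gamma$, so adjoining an $\ell$th root of $\alpha$ to $\Frac(S)$ gives a totally ramified extension of degree $\ell$ with value group $\Gamma + \frac{1}{\ell}\Zz$.
The nonzero norms from this extension have values in $\ell\Gamma + \Zz$.
But $n - \rho \notin \ell\Gamma + \Zz$, which contradicts Fact~\ref{fact:symbols}.1.
Hence $v_\rho(g) \ge -1/\ell$.
Letting $\rho$ tend to $n$ gives $v_n(g) \ge -1/\ell$, and $v_n(g)$ is an integer.
\end{proof}

Both lemmas remain true when $x$ and $y$ are interchanged everywhere, including in the definitions of $C$ and $v_\rho$.
We refer to conditions obtained in this way as \textbf{mirror images}.

\section{Arithmetic and exponentiation}
\label{section:arithmetic}
A \textbf{numeral} of \textbf{value} $n \ge 1$ is a pair $(X,Y) \in R^2$ whose initial forms are $cx^n$ and $c'y^n$ for some $c,c' \in \kappa^\times$.

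\begin{lemma}
\label{lem:numeral}
There is an existential formula which holds of $(x^n,y^n)$ for all $n \ge 1$, and which holds only of numerals.
\end{lemma}

\begin{proof}
The formula asserts that $X,Y \ne 0$, that
\[
C(y/x, X/x), \qquad C(y/x, Y/X), \qquad C(y/x^2, Y/X^2),
\]
and that the mirror images of these conditions hold, with $X$ and $Y$ also interchanged.
It holds of $(x^n,y^n)$ by Lemma~\ref{lem:complete}.
Suppose that it holds of $(X,Y)$.
By Lemma~\ref{lem:sound} the first two conditions and their mirror images give $\ord X = \ord Y = n$ for some $n \ge 1$.
The third gives $v_2(Y) \ge 2v_2(X) \ge 2n$.
So any monomial $x^iy^j$ in the initial form of $Y$ satisfies $i + j = n$ and $i + 2j \ge 2n$, which forces $j = n$.
The same reasoning applies to $X$.
\end{proof}

The formula of Lemma~\ref{lem:numeral} is true of certain exact objects and implies an approximate conclusion.
All of our formulas will be of this kind, so we introduce some terminology.
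A \textbf{test} is an existential formula $\theta(z;\nu_1,\ldots,\nu_s)$ over $R$, where $z$ is a tuple of variables and each $\nu_j$ is a pair of variables.
Let $b$ be a tuple from $R$ and let $n_1,\ldots,n_s$ be positive integers.
\begin{itemize}
\item The test \textbf{accepts} $(b;n_1,\ldots,n_s)$ if $\theta$ holds with $z = b$ and $\nu_j = (x^{n_j},y^{n_j})$.
\item The test \textbf{guarantees} a statement about $(b;n_1,\ldots,n_s)$ if the statement is true whenever $\theta$ holds with $z = b$ and with each $\nu_j$ a numeral of value $n_j$.
\end{itemize}
Tests may be combined by conjunction, disjunction, and existential quantification, and what they accept and guarantee is combined in the same way.
To quantify over a positive integer, we quantify over a pair satisfying the formula of Lemma~\ref{lem:numeral}.

\begin{proposition}
\label{prop:arithmetic}
For any computably enumerable relation $A$ on the positive integers there is a test which accepts every element of $A$ and guarantees membership in $A$.
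\end{proposition}

\begin{proof}
Write $(X_n,Y_n)$ for the pair of variables which stands for an integer $n$.
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the conjunction of $C(y/x,g)$ and $C(y/x,1/g)$ holds when $g = 1$ and implies $\ord g = 0$.
Taking $g$ to be $X_n/x$, $X_n/X_k$, or $X_l/(X_kX_n)$ gives tests for $n = 1$, $n = k$, and $l = k + n$.

A test for $k \mid n$ is that $Y_k - X_k$ divides $Y_n - X_n$ in $R$.
It clearly accepts when $k \mid n$.
Conversely, if it holds then on initial forms we find that $T^k - c$ divides $T^n - c'$ for some $c,c' \in \kappa^\times$.
Reducing $T^n$ modulo $T^k - c$ shows that $k \mid n$.

A test for $l \le kn$ is $C(y/X_k, Y_n/X_l)$.
It accepts when $l \le kn$, because then $y^n/x^l \in R[y/x^k]$.
Conversely, if it holds then Lemma~\ref{lem:sound} gives
\begin{equation}
\label{eq:bound}
l = v_k(X_l) \le v_k(Y_n) \le kn.
\end{equation}

Now $l = n(n+1)$ if and only if $n \mid l$, $(n+1) \mid l$, and $l \le n(n+1)$.
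The identity $(k+n)(k+n+1) = k(k+1) + n(n+1) + 2kn$ then gives a test for multiplication.
Apply Fact~\ref{fact:DPRM}.1.
\end{proof}

From now on we freely use, inside a test, positive integers which are computable functions of the integers at hand.

\begin{remark}
Taking $A$ to be non-computable shows that the existential theory of $(R,x,y)$ is undecidable.
Under the hypotheses of Lemma~\ref{lem:R-in-K} the same follows for $K$ with finitely many parameters.
\end{remark}

\begin{lemma}
\label{lem:precision}
There is a test in $(X,Y;n,M)$ which accepts $(x^n,y^n;n,M)$ whenever $M > n$, and which guarantees that $X \equiv ux^n$ and $Y \equiv u'y^n \pmod{\nfrak^M}$ for some $u,u' \in S^\times$.
\end{lemma}

\begin{proof}
We require that $(X,Y)$ satisfies the formula of Lemma~\ref{lem:numeral} and has value $n$, that $M > n$, and that $C(y/X_M, Y/X_{Mn})$ and its mirror image hold.
Acceptance follows from Lemma~\ref{lem:complete}.
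If the test holds then $v_M(Y) \ge Mn$, as in~(\ref{eq:bound}).
A monomial $x^iy^j$ with $i + Mj \ge Mn$ has $j \ge n$ or $i \ge M$.
Hence $Y \equiv u'y^n \pmod{x^M}$ for some $u' \in S$, and $u'$ is a unit as $\ord Y = n < M$.
The argument for $X$ is symmetric.
\end{proof}

We will repeatedly cancel powers of $x$ from approximate congruences.

\begin{lemma}
\label{lem:cancel}
Suppose that $\varphi \in S$ is congruent modulo $x$ to a unit multiple of $y^s$, where $s \ge 1$.
If $a \in S$ and $x^k a \in (\varphi) + \nfrak^{s(k+L)}$, then $a \in (\varphi,x^L)$.
\end{lemma}

\begin{proof}
We have $\nfrak^s \subseteq (\varphi,x)$, so $x^ka \in (\varphi,x^{k+L})$.
As $S$ is factorial and the prime $x$ does not divide $\varphi$, the element $x$ is not a zero divisor modulo $\varphi$.
\end{proof}

\begin{proposition}
\label{prop:exp}
\hspace{.1cm}
\begin{enumerate}
\item There is a test in $(b,c;n,N)$ which accepts whenever $c = b^n$ and guarantees $c \equiv b^n \pmod{\nfrak^N}$.
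\item There is a test in $(c;n,N)$ which accepts whenever $c = n$ and guarantees $c \equiv n \pmod{\nfrak^N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M = N^2(n+1)$.
The test asserts that there are $p,q,P,Q \in R$ such that $(p,q;N,M)$ and $(P,Q;nN,M)$ pass the test of Lemma~\ref{lem:precision}, and
\[
Q \equiv P \pmod{q - p}, \qquad Q \equiv cP \pmod{q - bp}.
\]
If $c = b^n$ then $p = x^N$, $q = y^N$, $P = p^n$, $Q = q^n$ are witnesses.

Suppose that the test holds.
After changing $p,q,P,Q$ by elements of $\nfrak^M$, we may suppose that $p$ and $q$ are unit multiples of $x^N$ and $y^N$, and that $P = up^n$ and $Q = u'q^n$ with $u,u' \in S^\times$.
The two congruences still hold modulo $\nfrak^M$.
Hence
\[
(u' - u)p^n \in (q - p) + \nfrak^M, \qquad (u'b^n - uc)p^n \in (q - bp) + \nfrak^M.
\]
By Lemma~\ref{lem:cancel} both $u' - u$ and $u'b^n - uc$ lie in $(p,q) \subseteq \nfrak^N$.
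So $c \equiv b^n \pmod{\nfrak^N}$.

(2) Using (1), the test asserts that there are $c_1,c_2$ with $c_1 \equiv x^N$ and $c_2 \equiv (1 + c_1)^n \pmod{\nfrak^{2N}}$ such that $c_1^2$ divides $c_2 - 1 - cc_1$.
It accepts $c = n$ by the binomial theorem.
If it holds then $\ord c_1 = N$ and $(n - c)c_1 \in \nfrak^{2N}$, so $n - c \in \nfrak^N$.
\end{proof}

\section{Evaluating polynomials}
\label{section:polynomials}
Fix $m \ge 1$.
Given $H = 1 + h_1T + h_2T^2 + \ldots \in S[T]$ and $D \ge 1$, we let $H_0 = (H - 1)/T$ and
\[
H\langle Z_1,\ldots,Z_m \rangle = \sum_{0 \le j_1,\ldots,j_m < D} h_{1 + \lambda(j_1 + j_2D + \ldots + j_mD^{m-1})} \, Z_1^{j_1} \cdots Z_m^{j_m}.
\]
The dependence on $D$ is left implicit, and we use the same notation for $H \in \Zz[T]$.
Note that $H\langle b_1,\ldots,b_m \rangle$ is obtained from $H_0$ by taking remainders successively modulo
\begin{equation}
\label{eq:moduli}
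T^{\lambda D^m}, \quad T^{\lambda D^{m-1}} - b_m, \quad \ldots, \quad T^{\lambda D} - b_2, \quad T^{\lambda} - b_1, \quad T.
\end{equation}
Lemma~\ref{lem:dense} is a variant of a result of Demeyer~\cite{demeyer-number}, adjusted so that no root of unity has order divisible by the residue characteristic.

\begin{lemma}
\label{lem:dense}
Suppose that $P \in \Zz[Z_1,\ldots,Z_m]$ has degree less than $D$ in each variable.
Then we can compute an $n$ prime to $\lambda$ and a divisor $H$ of $1 - T^n$ in $\Zz[T]$ such that $H(0) = 1$, $\deg H \ge \lambda D^m$, and $H\langle Z_1,\ldots,Z_m \rangle = P$.
\end{lemma}

\begin{proof}
Let $E = \lambda D^m$ and let $i$ range over the positive integers $\le E$ which are prime to $\lambda$.
Multiplying a series in $1 + T\Zz[[T]]$ by $(1 - T^i)^e$ changes the coefficient of $T^i$ by $-e$ and preserves all lower coefficients.
So we can choose integers $e_i$ one at a time in such a way that each $T^i$ has a prescribed coefficient in $\prod_i (1 - T^i)^{e_i}$.
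All the coefficients which enter $H\langle Z_1,\ldots,Z_m\rangle$ are among these.

Let $\Phi_s$ be the $s$th cyclotomic polynomial.
For distinct primes $s,s' > E$ we have
\[
\Phi_s(T^i) \equiv (1 - T^i)^{-1}, \qquad \Phi_{ss'}(T^i) \equiv 1 - T^i \pmod{T^{E+1}}.
\]
Replace each factor $(1 - T^i)^{\pm 1}$ in the product by one of these polynomials, using new primes every time.
To make the degree at least $E$, do the same with an additional pair of factors $(1-T)^{-1}$ and $1 - T$.
Let $H$ be the result.
The roots of $\Phi_s(T^i)$ are simple, and their orders divide $is$ and are divisible by $s$.
The same holds with $ss'$ in place of $s$.
Hence the complex roots of $H$ are distinct roots of unity of orders prime to $\lambda$, and we let $n$ be the least common multiple of these orders.
\end{proof}

For $n$ prime to $\lambda$, the ring $S$ contains a cyclic group $\mu_n$ of $n$ roots of unity.
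An \textbf{$n$-divisor} is a polynomial $\prod_{\zeta \in \Sigma} (1 - \zeta T) \in S[T]$ with $\Sigma \subseteq \mu_n$.

\begin{proposition}
\label{prop:eval}
There is a test in $(b,z_1,z_2,c,c_1,c_2;n,d,D,N)$, where $b$ is an $m$-tuple, with the following properties.
\begin{enumerate}
\item It accepts if $n$ is prime to $\lambda$, $d \ge \lambda D^m$, and there is a divisor $H \in \Zz[T]$ of $1 - T^n$ with $H(0) = 1$ and $\deg H = d$ such that
\[
c = H\langle b \rangle, \qquad c_1 = H_0(z_1), \qquad c_2 = H_0(z_2).
\]
\item It guarantees that $n$ is prime to $\lambda$ and that these three equalities hold modulo $\nfrak^N$ for some $n$-divisor $H$ of degree $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p = x^{N+1}$ and $q = y^N$.
For $F \in S[T]$ of degree at most $k$ let $F^{[k]} = p^kF(q/p) \in S$.
Suppose that $1 \le e \le k+1$ and that $F_1$ is the remainder of $F$ modulo $T^e - \beta$.
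Then $h = F^{[k]}$ and $h' = F_1^{[e-1]}$ satisfy
\begin{equation}
\label{eq:remainder}
h \equiv p^{k-e+1}h' \pmod{q^e - \beta p^e},
\end{equation}
and this congruence holds in $R$ when $F \in R[T]$ and $\beta \in R$.

Consider the following system over $R$.
It begins with two equations in unknowns $g,g',g_0$:
\begin{equation}
\label{eq:divisor}
gg' = p^n - q^n, \qquad g = p^d + qg_0.
\end{equation}
Next comes a chain of congruences~(\ref{eq:remainder}), one for each polynomial $T^e - \beta$ in the list~(\ref{eq:moduli}).
In the first of them $(h,k) = (g_0,d-1)$.
In each later one, $(h,k)$ is the pair $(h',e-1)$ from the preceding congruence.
The $h'$ are unknowns, except that the last is $c$.
Finally, for $j = 1,2$ we include~(\ref{eq:remainder}) for the polynomial $T - z_j$, with $(h,k) = (g_0,d-1)$ and $h' = c_j$.

The system involves a fixed number of powers of $x$ and $y$, with exponents computable from $n,d,D,N$.
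Our test asserts that $n$ is prime to $\lambda$, that $d \ge \lambda D^m$, and that the system is solvable after each of these powers is replaced by an element which passes the test of Proposition~\ref{prop:exp}.1 modulo $\nfrak^M$.
(A zeroth power is simply $1$.)
Here $M$ is a computable function of $n,d,D,N$ to be chosen below.
For (1), use the exact powers, $g = H^{[d]}$, $g' = ((1 - T^n)/H)^{[n-d]}$, $g_0 = H_0^{[d-1]}$, and the successive remainders of $H_0$.

We prove (2).
If the test holds then the original system has a solution modulo $\nfrak^M$.
Write $a \approx a'$ to mean that $a - a' \in \nfrak^L$, where $L$ may change from line to line, but is always computable from $n,d,D,N,M$ alone and tends to infinity with $M$.
We may cancel a factor of order $N$ from such a relation, since $\ord$ is a valuation.

\medskip
\emph{Step 1: if $\zeta \in \mu_n$, $\pi = p - \zeta q$, and $aa' \approx \pi a''$ in $S$, then $a \approx \pi s$ or $a' \approx \pi s$ for some $s \in S$.}

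Let $B = S/(\pi)$.
Then $x$ is not a zero divisor in $B$, and $\tau = y/x \in B[1/x]$ satisfies $x = \zeta\tau^N$ and $y = \zeta\tau^{N+1}$.
So $B[\tau]$ is spanned over $B$ by $1,\tau,\ldots,\tau^{N-1}$, and therefore $x^{N}B[\tau] \subseteq B$.
Every maximal ideal of $B[\tau]$ contains $x$, and hence $\tau$, while $B[\tau]/(\tau)$ is a quotient of $\kappa$.
Thus $B[\tau]$ is a discrete valuation ring with uniformizer $\tau$.
If $aa' \in \nfrak^{2L}B \subseteq x^{2L}B[\tau]$ with $L \ge N$, then one of $a,a'$ lies in $x^LB[\tau] \subseteq x^{L-N}B$.
This proves Step 1.

\medskip
Say that $h \in S$ \textbf{represents} $F \in S[T]$ \textbf{in degree} $k$ if $h \approx \widetilde{F}^{[k]}$ for some $\widetilde{F} \in S[T]$ of degree at most $k$ whose coefficients are congruent to those of $F$ modulo $\nfrak^N$.

\medskip
\emph{Step 2: there is an $n$-divisor $H$ of degree $d$ such that $g_0$ represents $H_0$ in degree $d - 1$.}

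We have $gg' \approx \prod_{\zeta \in \mu_n}(p - \zeta q)$.
By Step 1 we can remove the factors $p - \zeta q$ one at a time, each from $g$ or from $g'$.
At the end the product of the two remaining cofactors is $\approx 1$, so both are units once $M$ is large.
Hence $g \approx uH^{[d']}$ for some $u \in S^\times$ and some $n$-divisor $H$, where $d' = \deg H$.
By~(\ref{eq:divisor}), $up^{d'} \approx p^d$ modulo $q$.
Comparing valuations in the discrete valuation ring $S/(y)$ gives $d' = d$ once $M$ is large.
Lemma~\ref{lem:cancel}, applied with $\varphi = q$, now gives $u \approx 1 + sq$ for some $s \in S$.
Therefore
\[
qg_0 \approx (1 + sq)H^{[d]} - p^d = q\left(H_0^{[d-1]} + sH^{[d]}\right).
\]
As $H^{[d]} = (p + qH_0)^{[d-1]}$, we get $g_0 \approx (H_0 + sp + sqH_0)^{[d-1]}$.
This proves Step 2, since $p,q \in \nfrak^N$.

\medskip
\emph{Step 3: if $h$ represents $F$ in degree $k$ and \textup{(\ref{eq:remainder})} holds modulo $\nfrak^M$, then $h'$ represents the remainder of $F$ modulo $T^e - \beta$ in degree $e - 1$.}

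Let $\widetilde{F}$ witness that $h$ represents $F$, and let $\widetilde{F}_1$ be its remainder modulo $T^e - \beta$.
As $T^e - \beta$ is monic, $\widetilde{F}_1$ is congruent modulo $\nfrak^N$ to the remainder of $F$.
We have $p^{k-e+1}(h' - \widetilde{F}_1^{[e-1]}) \approx 0$ modulo $q^e - \beta p^e$.
By Lemma~\ref{lem:cancel} there is $s \in S$ with
\[
h' \approx \widetilde{F}_1^{[e-1]} + s(q^e - \beta p^e) = \left(\widetilde{F}_1 + sqT^{e-1} - s\beta p\right)^{[e-1]}.
\]
This proves Step 3.

\medskip
By Steps 2 and 3, the elements $c,c_1,c_2$ represent the constants $H\langle b \rangle$, $H_0(z_1)$, $H_0(z_2)$ in degree zero.
Choose $M$ so large that every $L$ occurring above exceeds $(N+1)d$.
This is large enough for Step 2, and it gives the three congruences modulo $\nfrak^N$.
\end{proof}

\section{Proof of Theorem~1.2}
\label{section:proof-main}
Proposition~\ref{prop:eval} does not say which $n$-divisor is being evaluated.
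We will single it out by prescribing one value of $H_0$.
Let $\Lambda$ be the subring $\Zz$ of $R$ if $\Chara(R) = 0$, and the subring $\Ff_\lambda[x]$ if $\Chara(R) = \lambda > 1$.
In the second case the coefficients of $n$-divisors lie in the algebraic closure $\overline{\Ff}_\lambda \subseteq S$, and we have the following:
\begin{equation}
\label{eq:zero}
\text{if } G \in \overline{\Ff}_\lambda[T] \text{ has degree less than } N \text{ and } G(x) \in \nfrak^N, \text{ then } G = 0.
\end{equation}

\begin{lemma}
\label{lem:constants}
Let $(a_i)_{i \ge 1}$ be a computable sequence in $\Lambda$.
There is a test in $(c;i,N)$ which accepts whenever $c = a_i$ and guarantees $c \equiv a_i \pmod{\nfrak^N}$.
\end{lemma}

\begin{proof}
If $\Lambda = \Zz$, write $a_i$ as a difference of positive integers and apply Proposition~\ref{prop:exp}.2.

Suppose that $\Lambda = \Ff_\lambda[x]$.
We first construct an auxiliary test in $(c;D,N)$.
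It asserts that there are $n,d$, an integer $N' \ge \max\{N,\lambda d\}$, and $c_1 \in R$ such that
\[
(x, x, x^\lambda, c, c_1, c_1^\lambda; n,d,D,N')
\]
passes the test of Proposition~\ref{prop:eval} with $m = 1$.
By Lemma~\ref{lem:dense} it accepts $c = G(x)$ for every $G \in \Ff_\lambda[T]$ of degree less than $D$.
If it holds, then the resulting $n$-divisor $H$ satisfies $H_0(x)^\lambda \equiv H_0(x^\lambda) \pmod{\nfrak^{\lambda d}}$, so $H \in \Ff_\lambda[T]$ by~(\ref{eq:zero}).
Hence the auxiliary test guarantees that $c \equiv G(x) \pmod{\nfrak^N}$ for some $G \in \Ff_\lambda[T]$ of degree less than $D$.

Write $a_i = G_i(x)$.
By Fact~\ref{fact:DPRM}.2 there is a polynomial $\Psi$ over $\Ff_\lambda$ such that, for $G \in \Ff_\lambda[T]$, we have $G = G_i$ if and only if $\Psi(T,T^i,G,U) = 0$ for some tuple $U$ from $\Ff_\lambda[T]$.
By searching for $U$ we compute from $i$ a bound $D$ exceeding the degrees of $G_i$ and of the entries of some such $U$.
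We then compute $N' \ge N$ exceeding the degree of $\Psi(T,T^i,G,U)$ for all $G$ and $U$ of degree less than $D$.
The required test asserts that there are $c_0$ and a tuple $u$ such that $c_0$ passes the test for $c_0 \equiv x^i \pmod{\nfrak^{N'}}$, that $c$ and the entries of $u$ pass the auxiliary test for $(D,N')$, and that $\Psi(x,c_0,c,u) = 0$.
It accepts $c = a_i$.
If it holds then $(c,u) \equiv (G(x),U(x)) \pmod{\nfrak^{N'}}$ for some $G,U$ of degree less than $D$.
Then $\Psi(T,T^i,G,U) = 0$ by~(\ref{eq:zero}), so $G = G_i$.
\end{proof}

\begin{proposition}
\label{prop:universal}
Let $(P_i)_{i \ge 1}$ be a computable sequence in $\Zz[Z_1,\ldots,Z_m]$.
There is a test in $(b,c;i,N)$ which accepts whenever $c = P_i(b)$ and guarantees $c \equiv P_i(b) \pmod{\nfrak^N}$.
\end{proposition}

\begin{proof}
From $i$ compute $D > \deg P_i$, and then $n$, $H$, and $d = \deg H$ as in Lemma~\ref{lem:dense}.
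We claim that we can also compute $z \in \Lambda$ and $N' \ge N$ such that the values $H^*_0(z)$, for $H^*$ ranging over the $n$-divisors of degree $d$, are pairwise incongruent modulo $\nfrak^{N'}$.
In positive characteristic we take $z = x$ and $N' \ge d$, and use~(\ref{eq:zero}).
In characteristic zero the $n$-divisors are finitely many explicit polynomials over $\Zz[\mu_n]$.
So we can find an integer $z$ at which the $H^*_0$ take distinct values, and then a positive integer $\Delta$ which is divisible in $\Zz[\mu_n]$ by the difference of any two of these values.
Integers prime to $\lambda$ are units of $S$, so $\ord \Delta \le \ord(\lambda)\log_2\Delta$, and $\ord(\lambda)$ is a constant.
Any $N' \ge N$ exceeding this bound proves the claim.

The test asserts that there are $z_1,c_1 \in R$ which pass the tests of Lemma~\ref{lem:constants} for $z_1 \equiv z$ and $c_1 \equiv H_0(z) \pmod{\nfrak^{N'}}$, such that $(b,z_1,z_1,c,c_1,c_1;n,d,D,N')$ passes the test of Proposition~\ref{prop:eval}.
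It accepts when $c = P_i(b) = H\langle b \rangle$.
If it holds, then some $n$-divisor $H^*$ of degree $d$ satisfies $c \equiv H^*\langle b \rangle$ and $H^*_0(z) \equiv H_0(z) \pmod{\nfrak^{N'}}$.
The image of $H$ in $S[T]$ is also an $n$-divisor of degree $d$, so it equals $H^*$.
Hence $c \equiv P_i(b) \pmod{\nfrak^N}$.
\end{proof}

We now prove Theorem~\ref{thm:main}.
Suppose first that $(F_i,N_i)_{i \ge 1}$ is computable.
Apply Proposition~\ref{prop:universal} to each of the $r$ coordinates of $F_i$, with $c = 0$ and $N = N_i$.
Take the conjunction of these tests and quantify existentially over $i$.
The resulting formula defines a set $W$ as required, because $R \cap \nfrak^N = \pfrak^{(N)}$.

Now suppose that $R$ is Noetherian and complete and that the sequence is arbitrary.
We store it in a parameter.
Fix a computable enumeration $(G_j,M_j)_{j \ge 1}$ of all pairs consisting of an $r$-tuple from $\Zz[Z_1,\ldots,Z_m]$ and a positive integer.
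Let $J$ be the set of $j$ such that $(G_j,M_j)$ is one of the $(F_i,N_i)$, and let $\omega = \sum_{j \in J} x^j \in R$.
To each nonempty finite set $I$ of positive integers, with maximum $j$, attach the tuple of polynomials
\[
\Big( G_j(Z_1,\ldots,Z_m), \ \ V_1 - \sum_{k \in I} V_2^k - V_2^{j+1}V_3 \Big)
\]
and the integer $\max\{M_j,j+1\}$.
This is a computable family, so the first case gives a diophantine $W' \subseteq R^{m+3}$.
Let $W$ be the set of $b \in R^m$ such that $(b,\omega,x,a) \in W'$ for some $a \in R$.

If $j \in J$ and $G_j(b) = 0$, then $b \in W$, as we see by taking $I = J \cap [1,j]$.
Conversely, if $b \in W$ then there is an $I$, with maximum $j$, such that $G_j(b) \equiv 0 \pmod{\pfrak^{(M_j)}}$ and $\omega \equiv \sum_{k \in I} x^k \pmod{\nfrak^{j+1}}$.
If $I \ne J$ then the order of $\omega - \sum_{k \in I} x^k$ is the least element of the symmetric difference of $I$ and $J$.
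So in any case $I = J \cap [1,j]$, and hence $j \in J$.
\qed

\section{Proof of Theorem~1.3}
\label{section:proof-height-one}
\textbf{In this section $\qfrak \ne \mfrak$ is a prime such that $O = R_\qfrak$ is a discrete valuation ring with residue field $k$ of characteristic zero.}
A diophantine subset of $K$ is a finite union of sets $f(V(K))$, where $V$ is a smooth integral affine $K$-variety and $f \colon V \to \Aa^1$ is a morphism.
So we may suppose that $W = f(V(K))$ and that $d = \dim V \ge 1$.
It suffices to show that all but finitely many points in the image of $W \cap O$ are interior points of that image.

The ring $O$ is excellent and contains $\Qq$.
By resolution of singularities~\cite{hironaka}, $V$ is an open subscheme of a regular integral scheme $\mathcal{V}$, proper over $O$, on which $f$ extends to a morphism $\mathcal{V} \to \Pp^1_O$.
Every point of $V(K)$ extends to an $O$-point of $\mathcal{V}$, and by regularity this $O$-point lies in the locus where $\mathcal{V}$ is smooth over $O$~\cite[3.1, Proposition~2]{BLR}.
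Let $V_0$ be the special fiber of that locus.
As $\Chara(k) = 0$, there is a finite subset of $\Pp^1_k$ outside of which $f \colon V_0 \to \Pp^1_k$ is smooth.

Fix $P \in V(K)$ such that $f(P) \in O$ and the residue of $f(P)$ is outside this finite set.
Near the reduction of $P$, the function $f - f(P)$ is the first coordinate of an \'etale morphism to $\Aa^d_O$ which sends $P$ to the origin.
\'Etale morphisms are locally standard \'etale.
So a neighbourhood of $P$ in $\mathcal{V}$ has the form $\{\Phi(z,w) = 0 \ne \Psi(z,w)\}$, where $z = (z_1,\ldots,z_d)$, $z_1 = f - f(P)$, the point $P$ is $(0,0)$, and
\[
\delta = \frac{\partial \Phi}{\partial w}(0,0) \quad \text{and} \quad \psi = \Psi(0,0)
\]
are units of $O$.
After multiplying by units of $O$ we have $\Phi,\Psi \in R[z,w]$, so $\delta,\psi \in R \setminus \qfrak$.

Suppose that the coordinates of $z \in R^d$ lie in $\delta^2\psi\mfrak$.
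Then $\Phi(z,\delta\psi T)/(\delta^2\psi)$ is a polynomial in $R[T]$ whose constant coefficient lies in $\mfrak$ and whose linear coefficient lies in $1 + \mfrak$.
By Hensel's lemma there is $w \in \delta\psi\mfrak$ with $\Phi(z,w) = 0$.
We have $\Psi(z,w) \in \psi(1 + \mfrak)$, so $(z,w)$ is a $K$-point of $\mathcal{V}$.
This point lies in $V$ unless $z$ belongs to a fixed proper Zariski closed subset of $K^d$.
As $\qfrak$ is infinite, we can avoid that subset by adding elements of $\delta^2\psi\qfrak$ to the coordinates of $z$, and this does not change the residue of $z_1$ in $k$.

Hence the image of $W \cap O$ contains the image of $f(P) + \delta^2\psi\mfrak$.
This is a coset of a nonzero ideal of $R/\qfrak$, so it is $R/\qfrak$-adically open.
\qed

\section{Proofs of Corollaries~1.4 and~1.5}

\begin{proof}[Proof (of Corollary~\ref{cor:open})]
There is a prime $\pfrak$ such that $R_\pfrak$ is regular of dimension two.
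This is clear if $R$ is itself regular of dimension two.
Otherwise, by excellence $R[1/a]$ is regular for some nonzero $a \in \mfrak$, and $\dim R[1/a] = \dim R - 1 \ge 2$.

(1) Let $t_1,\ldots,t_s$ generate $\mfrak$ and let $I_L = (t_1^L,\ldots,t_s^L)$.
The $I_L$ form a basis of neighbourhoods of zero.
The ideals $\pfrak^{(N)}$ have zero intersection, so by Chevalley's lemma~\cite[Lemma~7]{chevalley} each $I_L$ contains some $\pfrak^{(N)}$.
Extend $t_1,\ldots,t_s$ to a finite tuple $t$ whose residues generate the field $R/\mfrak$.
The fractions $g(t)/h(t)$, with $g,h$ integer polynomials and $h(t) \notin \mfrak$, form a countable subring which contains the $t_j$ and maps onto $R/\mfrak$.
This subring is dense.

So a nonempty open $U \subseteq R^m$ is the union of a sequence of sets
\[
B = \{ b \in R^m : h(t)b_k \equiv g_k(t) \bmod I_L \text{ for } k = 1,\ldots,m \}.
\]
To such a set attach an $N$ with $\pfrak^{(N)} \subseteq I_L$, and the $m$ integer polynomials
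\[
h(T)Z_k - g_k(T) - \sum_{j = 1}^{s} T_j^L V_{jk} \qquad (k = 1,\ldots,m)
\]
in the tuples of variables $Z,T,V$.
Apply Theorem~\ref{thm:main}.2, set $T = t$, and project to the $Z$-coordinates.
The resulting diophantine set contains each $B$ and is contained in their union, so it is $U$.
If $R$ is normal then Lemma~\ref{lem:R-in-K} applies.

(2) The space $R$ is Polish and the ring operations are continuous, so definable sets are projective.
By (1), closed sets are universally definable.
If $R/\mfrak$ is infinite then every $\mfrak^L/\mfrak^{L+1}$ is countably infinite, so $R$ is homeomorphic to the Baire space $\Nn^\Nn$.
If $R/\mfrak$ is finite then $R$ is a Cantor space, and the complement of a countable dense set $\{a_j : j \ge 1\}$ is homeomorphic to $\Nn^\Nn$.
This countable set is definable from the closed set $\{(a_j,e^j) : j \ge 1\} \cup (R \times \{0\})$, where $e \in \mfrak$ is nonzero.
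In both cases $R$ contains a definable copy of $\Nn^\Nn$.
Analytic subsets of $R^m$ are projections of closed subsets of $R^m \times \Nn^\Nn$, so they are definable, and hence so are all projective sets.

(3) When $R/\mfrak$ is infinite, the argument just given shows that analytic sets are $\exists\forall$-definable.
For the converse it is enough to see that diophantine sets are Borel.
An inequation defines a countable union of cosets of the ideals $I_L$, and membership in such a coset is positive existential.
So a diophantine set is a countable union of projections of solution sets of systems of equations.
Such a projection is closed, because a system of polynomial equations over a complete Noetherian local ring is solvable if it is solvable modulo every power of the maximal ideal~\cite{PP}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:algebraic})]
The ring $R$ is regular, so by Lemma~\ref{lem:R-in-K} we need not distinguish between $R$ and $K$.
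As $R$ is a computable ring, diophantine sets are computably enumerable.

Suppose that (1) fails, so that $\afrak$ is contained in a prime $\qfrak$ of height one.
The set $\Zz + \qfrak$ is computably enumerable and closed under congruence modulo $\afrak$.
Its image in $R/\qfrak$ is infinite and has empty interior, since the nonzero ideals of $R/\qfrak$ are $\Qq$-vector spaces.
By Theorem~\ref{thm:height-one} it is not diophantine.

Suppose that (1) holds.
Then $\afrak$ contains a regular sequence of length two.
The ideal generated by this sequence is unmixed, so there are primes $\pfrak_1,\ldots,\pfrak_e$ of height two and an $N$ such that $\pfrak_1^{(N)} \cap \ldots \cap \pfrak_e^{(N)} \subseteq \afrak$.
Let $a_1,\ldots,a_s$ generate $\afrak$ and write $t = (t_1,\ldots,t_n)$.

Any finite tuple from $R$ lies in a standard \'etale neighbourhood.
It therefore has the form $g(t,\alpha)/h(t,\alpha)$, where $f,h$ are integer polynomials, $g$ is a tuple of integer polynomials, $f(0,0) = 0$, both $\frac{\partial f}{\partial Z}(0,0)$ and $h(0,0)$ are nonzero, and $\alpha$ is the unique root of $f(t,Z)$ in $\mfrak$.
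Let $A \subseteq R^m$ be nonempty, computably enumerable, and closed under congruence modulo $\afrak$.
Then the elements of $A$ are described in this way by a computable sequence $(f_i,g_i,h_i)_{i \ge 1}$, with roots $\alpha_i$.
Consider the systems
\[
c = i, \qquad \alpha = \sum_{j=1}^n t_ju_j, \qquad f_i(t,\alpha) = 0, \qquad h_i(t,\alpha)\Big(b_k - \sum_{j=1}^s a_jw_{jk}\Big) = g_{ik}(t,\alpha) \quad (k \le m),
\]
viewed as integer polynomial equations in $b,c,\alpha,u,w,t,a$.
Apply Theorem~\ref{thm:main}.1 at each of $\pfrak_1,\ldots,\pfrak_e$, with $N_i = N$, and intersect the resulting sets.
Give $t$ and $a$ their fixed values and project to the $b$-coordinates.
We obtain a diophantine set $W$ containing $A$.

Suppose that $b \in W$, with witnesses $c,\alpha,u,w$.
For each $l \le e$ there is an $i_l$ such that the $i_l$th system holds modulo $\pfrak_l^{(N)}$.
Each $i_l$ is the residue of $c$ in $R/\mfrak = \Qq$, so they all have the same value $i$.
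Hence the $i$th system holds modulo $\afrak$.
In particular $\alpha \in \mfrak$, so $f_i(t,\alpha)$ is a unit multiple of $\alpha - \alpha_i$, and thus $\alpha \equiv \alpha_i \pmod{\afrak}$.
Therefore $b$ is congruent modulo $\afrak$ to $g_i(t,\alpha_i)/h_i(t,\alpha_i) \in A$, and so $b \in A$.
\end{proof}

\section{Final remark}
Two cases are not covered by our arguments.
The first is Corollary~\ref{cor:open} for singular rings of dimension two.
There the elements $p - \zeta q$ in the proof of Proposition~\ref{prop:eval} need not be prime.
The second is Theorem~\ref{thm:height-one} when $k$ has positive characteristic.
There the statement itself must change, as the example of the $\Chara(k)$th powers shows.
We also do not know an intrinsic description of all diophantine subsets of $K^m$.
By Theorem~\ref{thm:height-one}, no such description can be given in terms of computability and the \'etale open topology alone.

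\end{document}
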